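# A short proof of the gap theorem for proper maps of annuli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al Helal, Lebl and Nandi proved that a proper holomorphic map from an annulus in $\mathbb C^n$, $n\ge2$, to an annulus in $\mathbb C^N$ is affine if $N<\binom{n+1}{2}$. We give a one-page proof, which takes the leading term of one polynomial identity and counts dimensions. The equality case of the count settles the dimension $N=\binom{n+1}{2}$, which they left open for $n\ge3$. We also obtain a short proof of their characterization of homogeneous maps.

## 1. Introduction

Throughout, $n\ge2$ and $0<r,R<1$. Let $B$ be the unit ball of $\mathbb C^n$, and let
$$A_{n,r}=\{z\in\mathbb C^n: r<\|z\|<1\}.$$
Put
$$a=\frac{R^2-r^2}{1-r^2},\qquad b=\frac{1-R^2}{1-r^2},$$
so that $a+b=1$ and $a+br^2=R^2$. The homogeneous map
$$H_d(z)=\Big(\sqrt{d!/\alpha!}\;z^\alpha\Big)_{|\alpha|=d}$$
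has $\binom{n+d-1}{d}$ components and satisfies $\|H_d(z)\|=\|z\|^d$.

The main theorem of Al Helal, Lebl and Nandi [1] is the following.

**Theorem 1** ([1]). *Let $f:A_{n,r}\to A_{N,R}$ be a proper holomorphic map with $N<\binom{n+1}{2}$. Then $R\ge r$, and there is a unitary $U$ such that*
$$f(z)=U\big(\sqrt b\,z\oplus\sqrt a\oplus0\big).\tag{1}$$

If $N=n$, this means that $R=r$ and $f(z)=Uz$. The bound is sharp, because $H_2$ maps $A_{n,r}$ properly to $A_{\binom{n+1}{2},\,r^2}$.

Their second theorem concerns the *general hyperplane rank* $k_f$. This is the largest dimension of the affine hull of $f(H\cap A_{n,r})$, as $H$ ranges over the affine hyperplanes meeting $A_{n,r}$.

**Theorem 2** ([1]). *A proper holomorphic map $f:A_{n,r}\to A_{N,R}$ has $k_f=N-1$ if and only if $N=\binom{n+d-1}{d}$, $R=r^d$ and $f=UH_d$ for some $d\ge1$ and some unitary $U$.*

### The previous proofs

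The only proofs I know of are those in [1]. They start from the rationality of $f$, which follows from the theorems of Hartogs and Forstnerič [6], as shown in [2].

Theorem 1 is deduced in [1, §4] from a division identity and the Hermitian rank inequality
$$\operatorname{rank}\Big(Q(z,\bar z)(\|z\|^2-1)(\|z\|^2-r^2)\Big)\ge\binom{n+2}{2}\qquad(Q\ne0).$$
This inequality is the difficult step. An argument of D'Angelo and Lebl [4] reduces it to counting monomials. The count uses Descartes' rule of signs in one variable, a vector-field argument in two variables, and then two inductions on the dimension.

Theorem 2 is deduced in [1, §5] from an intertwining theorem for projective transformations. That theorem is iterated to produce infinitely many spheres that are mapped to spheres, and a classification theorem from [2] is then applied.

### What is new

We avoid the rank inequality above. Replace $\bar z$ by an independent variable $w$, and keep only the terms of highest degree **in $w$ alone**. This has two effects.

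* The two different sphere equations merge into the square $(z\cdot w)^2$. For a multiple of this square, one can simply write down $\binom{n+1}{2}$ independent coefficients.
* These coefficients vanish to second order at $z=0$. They are therefore independent of the $n+1$ functions that come from the affine part of the identity. This makes the count sharp.

No monomial counting, rule of signs or induction remains. The proof is in §3.

In §4 we prove Theorem 2 directly. In §5 the equality case of our count gives the following new result.

**Theorem 3.** *Let $f:A_{n,r}\to A_{N,R}$ be a proper holomorphic map with $N=\binom{n+1}{2}$. Then either $R\ge r$ and $f$ has the form (1), or $R=r^2$ and $f=UH_2$ for a unitary $U$.*

For $n=2$ this was proved in [1] using Faran's classification [5] of maps from the 2-ball to the 3-ball. For $n\ge3$ it is left open at the end of [1, §4]. Our proof covers all $n\geq2$ and does not use Faran's theorem.

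We use no result from [1]–[5]. Like [1], we need $f$ to be rational. Readers who accept Forstnerič's theorem can skip the appendix, which gives an elementary proof of the case we need.

## 2. Standard preliminaries

Write $z\cdot w=\sum z_iw_i$ and $g^*(w)=\overline{g(\bar w)}$. Let $f:A_{n,r}\to A_{N,R}$ be proper and holomorphic.

**Extension.** By Hartogs' theorem, $f$ extends holomorphically to $B$. By the maximum principle, $\|f\|<1$ on $B$. Since $f$ is proper and a collar of each boundary sphere is connected, $\|f\|$ tends to a single value, $R$ or $1$, at each boundary sphere. At the inner sphere the value must be $R$. At the outer sphere it must be $1$, since otherwise the maximum principle would give $\|f\|\le R$. Thus
$$\|f(z)\|=R\ \text{ for }\|z\|=r,\qquad \|f(z)\|\to1\ \text{ as }\|z\|\to1.\tag{2}$$

**Rationality.** Forstnerič [6] proved that, for $n\ge2$, a proper holomorphic map between unit balls that is smooth on the closed ball is rational. This applies to $f(rz)/R$; alternatively, see the appendix.

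Write $f=p/q$ in lowest terms, with $p=(p_1,\dots,p_N)$. Then $q$ has no zero in $B$. Otherwise $p=qf$ would vanish on an open piece of the zero set of an irreducible factor of $q$, and that factor would divide every $p_j$.

**Polarization.** If $P(z,w)$ is a polynomial and $P(z,\bar z)=0$ on the sphere $\|z\|=\rho>0$, then $z\cdot w-\rho^2$ divides $P$. Indeed, $\{(z,\bar z):\|z\|=\rho\}$ is a maximally totally real submanifold of the irreducible quadric $z\cdot w=\rho^2$, so $P$ vanishes on that quadric.

## 3. Proof of Theorem 1

Regard a polynomial $F(z,w)$ as a polynomial in $w$, and let $E(F)\subset\mathbb C[z]$ be the linear span of its coefficients. Equivalently, $E(F)$ is the span of the polynomials $F(\cdot,w)$ for $w\in\mathbb C^n$.

**Lemma 4.** *If $F\neq0$ is divisible by $(z\cdot w)^2$, then $\dim E(F)\ge\binom{n+1}{2}$.*

This is a special case of results in [3, 4]. The direct proof below shares with [3] the idea of moving to a point of the zero set where the cofactor is nonzero.

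*Proof.* Write $F=(z\cdot w)^mG$, where $m\ge2$ and $z\cdot w$ does not divide $G$. Since $z\cdot w$ is irreducible, $G(z_0,w_0)\ne0$ at some point with $z_0\cdot w_0=0$ and $w_0\ne0$. After a linear change $(z,w)\mapsto(Tz,(T^{t})^{-1}w)$, which preserves $z\cdot w$, we may assume $w_0=(0,\dots,0,1)$.

Put $z=(x,y)$ and $w=(s,1)$ with $x,s\in\mathbb C^{n-1}$. Then $g(x)=G((x,0),w_0)$ is a nonzero polynomial. For $|\alpha|\le2$, the coefficient of $s^\alpha$ in $F=(y+x\cdot s)^mG$ is
$$c_\alpha\,g(x)\,x^\alpha y^{m-|\alpha|}+(\text{higher powers of }y),$$
where $c_\alpha>0$ is a multinomial coefficient. The lowest terms in $y$ are distinct monomials multiplied by the same $g$, so these elements of $E(F)$ are linearly independent. There are $1+(n-1)+\binom n2=\binom{n+1}{2}$ of them. ∎

*Proof of Theorem 1.* As in [1, 2], consider the polynomial
$$P(z,w)=p(z)\cdot p^*(w)-(a+b\,z\cdot w)\,q(z)\,q^*(w).\tag{3}$$
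By (2), $P(z,\bar z)=|q|^2(\|f\|^2-a-b\|z\|^2)$ vanishes on both boundary spheres. Polarization gives a polynomial $Q$ with
$$P=(z\cdot w-1)(z\cdot w-r^2)\,Q.\tag{4}$$

*Case $P=0$.* Then $\|f\|^2=a+b\|z\|^2$. Comparing coefficients of $z^\alpha\bar z^\beta$ shows that the Taylor coefficient vectors of $f$ are mutually orthogonal. The constant one has squared length $a$, the $n$ linear ones have squared length $b$, and all others vanish. Hence $a\ge0$, that is, $R\ge r$, and $f$ has the form (1).

*Case $P\ne0$.* Let $F$ be the homogeneous part of $P$ of highest degree in $w$. By (4), $(z\cdot w)^2$ divides $F$. Put
$$L=\operatorname{span}(q,z_1q,\dots,z_nq),\qquad V=L+\operatorname{span}(p_1,\dots,p_N).$$
By (3), $E(F)\subset E(P)\subset V$.

Every element of $E(F)$ vanishes to order at least two at $z=0$, because $(z\cdot w)^2$ divides $F$. No nonzero element of $L$ does, because $q(0)\ne0$. So $E(F)$ injects into $V/L$, and Lemma 4 gives
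$$\binom{n+1}{2}\le\dim E(F)\le\dim V/L\le N.\tag{5}$$
Thus this case cannot occur when $N<\binom{n+1}{2}$. ∎

## 4. Proof of Theorem 2

For $w\ne0$ let $\Sigma_w=\{z:z\cdot w=1\}$. These are exactly the affine hyperplanes that miss the origin. They form a dense open subset of the space of all affine hyperplanes.

By (2), $\|p\|^2=|q|^2$ on the outer sphere and $\|p\|^2=R^2|q|^2$ on the inner sphere. Polarization shows that, whenever $q^*(w)\,q^*(r^2w)\ne0$,
$$p(z)\cdot f^*(w)=q(z),\qquad p(z)\cdot f^*(r^2w)=R^2q(z)\qquad\text{for } z\in\Sigma_w.\tag{6}$$

**Lemma 5.** *If $p_1,\dots,p_N$ are linearly independent on some affine hyperplane, then $N=\binom{n+d-1}{d}$, $R=r^d$ and $f=UH_d$ for some $d\ge1$ and some unitary $U$.*

*Proof.* The hypothesis says that $p$ takes linearly independent values at $N$ points of the hyperplane. This persists for nearby hyperplanes, so it holds on $\Sigma_w$ for all $w$ in a nonempty open set. Shrink this set so that (6) applies. Then
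$$p(z)\cdot\big(f^*(r^2w)-R^2f^*(w)\big)=0\qquad\text{for }z\in\Sigma_w,$$
and independence forces $f^*(r^2w)=R^2f^*(w)$. Since $f$ is rational, it follows that
$$f(r^2z)=R^2f(z)\tag{7}$$
identically.

Expanding (7) at the origin shows that $f$ is a homogeneous polynomial map of some degree $d$, with $r^d=R$. In particular $d\ge1$. By (2),
$$\|f(z)\|^2=\|z\|^{2d}=\sum_{|\alpha|=d}\frac{d!}{\alpha!}\,|z^\alpha|^2.$$
So the coefficient vectors of $f$ are orthogonal, with squared lengths $d!/\alpha!$. They span $\mathbb C^N$, because the components of $f$ are independent. Hence $N=\binom{n+d-1}{d}$ and $f=UH_d$. ∎

Identity (7) is also obtained in [1, §5] by comparing the two polarized sphere equations. The last step is D'Angelo's argument [7] for Rudin's theorem on homogeneous maps.

*Proof of Theorem 2.* Choose a hyperplane containing $k_f+1$ points of $A_{n,r}$ whose images are affinely independent. After a small perturbation, the hyperplane is some $\Sigma_w$ for which (6) holds. The images $Z$ then satisfy $Z\cdot f^*(w)=1$, so they are linearly independent. Hence $k_f\le N-1$. If equality holds, then $p_1,\dots,p_N$ are independent on $\Sigma_w$, and Lemma 5 applies.

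Conversely, the monomials of degree $d$ are independent on every nonempty open piece of the hyperplane $z_n=1/2$. So $f=UH_d$ has $k_f\ge N-1$, and therefore $k_f=N-1$. ∎

This argument uses only that $f$ is holomorphic on $B$ and satisfies (2). It therefore also proves the version of Theorem 2 for proper maps of balls stated in [1].

## 5. Proof of Theorem 3

Keep the notation of §3. If $P=0$, then $R\geq r$ and $f$ has the form (1), as before.

Suppose $P\ne0$. Since $N=\binom{n+1}{2}$, equality holds throughout (5). So the classes $[p_1],\dots,[p_N]$ form a basis of $V/L$, and $E(F)$ maps onto $V/L$.

Let $e$ be the degree of $P$ in $w$. Reducing the coefficients of (3) modulo $L$ gives $\sum_j[p_j]\,p_j^*(w)$. Hence $\deg p_j\le e$ for every $j$. Let $t_j$ be the homogeneous part of $p_j$ of degree $e$. Then $F$ reduces to $\sum_j[p_j]\,t_j^*(w)$. The coefficients of this expression span $V/L$, so $t_1,\dots,t_N$ are linearly independent.

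The $t_j$ are homogeneous of the same degree, so they remain independent on the hyperplane $z_n=1$. Moreover,
$$\varepsilon^e\,p_j(z/\varepsilon)\to t_j(z)\qquad\text{as }\varepsilon\to0.$$
Thus $p_1,\dots,p_N$ are independent on the hyperplane $z_n=1/\varepsilon$ for small $\varepsilon>0$.

Lemma 5 now gives $f=UH_d$, $R=r^d$ and $\binom{n+d-1}{d}=\binom{n+1}{2}$. The left side of the last equation is strictly increasing in $d$, so $d=2$. ∎

## Appendix. An elementary proof of rationality

The following is the special case of Forstnerič's theorem used in §2.

**Proposition.** *Let $n\ge2$ and $0<r<1$. If $f:B\to\mathbb C^N$ is holomorphic and $\|f(z)\|=R$ for $\|z\|=r$, then $f$ is rational.*

*Proof.* Among $1,f_1,\dots,f_N$, choose a maximal family $h_0=1,h_1,\dots,h_\ell$ that is linearly independent over $\mathbb C[z]$. Then
$$Df=\sum_{j=0}^{\ell}h_j\,v_j\tag{8}$$
for a nonzero polynomial $D$ and polynomial maps $v_j:\mathbb C^n\to\mathbb C^N$. We show that $v_j=0$ for $j\ge1$.

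**Step 1.** *For each $\zeta\in B$ there is a dense set of $u\in\mathbb C^n$ for which the germs $t\mapsto h_j(\zeta+tu)$ are linearly independent over $\mathbb C[t]$.*

The argument is in the style of Kronecker's rationality criterion. Fix $d$, and expand the relation
$$\sum_{j}\sum_{k\le d}c_{jk}\,t^k\,h_j(\zeta+tu)=0$$
in powers of $t$. This gives a linear system for the finitely many unknowns $c_{jk}$, with entries in $\mathbb C[u]$.

Suppose the system has a nonzero solution $c_{jk}(u)\in\mathbb C[u]$. For fixed $t\ne0$, the substitution $u=(z-\zeta)/t$ gives a $\mathbb C[z]$-linear relation among the $h_j$ near $\zeta$, and hence on $B$. So $\sum_kc_{jk}(u)t^k=0$ for all $j$, all $u$ and all $t\ne0$, a contradiction.

Therefore the system has full column rank over $\mathbb C(u)$, and some maximal minor $\Delta_d(u)$ is a nonzero polynomial. Every $u$ outside the countably many zero sets $\{\Delta_d=0\}$ has the required property.

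**Step 2.** Let $\Gamma=\{(z,\bar z):\|z\|=r\}$. Let $M$ be the connected component containing $\Gamma$ of the complex manifold $\{(z,w)\in B\times B:z\cdot w=r^2\}$.

*Suppose that $C_j(z,w)$ are polynomials in $z$ with coefficients holomorphic in $w\in B$, and that $\sum_jC_j(z,w)h_j(z)=0$ on $M$. Then every $C_j$ vanishes on $M$.*

Fix $(\zeta,w)\in M$. Since $n\ge2$, there is $u\ne0$ with $u\cdot w=0$. Choose directions $u_k\to u$ as in Step 1. The vectors $\zeta$ and $u$ are independent, because $\zeta\cdot w\ne0$. So there are $w_k\to w$ with $\zeta\cdot w_k=r^2$ and $u_k\cdot w_k=0$.

For large $k$ and small $t$, the point $(\zeta+tu_k,w_k)$ lies in $M$. By Step 1, the polynomials $t\mapsto C_j(\zeta+tu_k,w_k)$ vanish. Setting $t=0$ and letting $k\to\infty$ gives $C_j(\zeta,w)=0$.

**Step 3.** The identity $f(z)\cdot f^*(w)=R^2$ holds on the maximally totally real submanifold $\Gamma$, and hence on $M$. Multiply it by $D(z)$, substitute (8), and apply Step 2. For each $j\ge1$ we obtain
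$$v_j(z)\cdot f^*(w)=0\quad\text{on }M.$$
The map $(z,w)\mapsto(\bar w,\bar z)$ fixes $\Gamma$ and so preserves $M$. Conjugating therefore gives $f(z)\cdot v_j^*(w)=0$ on $M$. Again multiply by $D(z)$, substitute (8), and apply Step 2. This gives
$$v_j(z)\cdot v_j^*(w)=0\quad\text{on }M.$$
On $\Gamma$ this reads $\|v_j(z)\|^2=0$ for $\|z\|=r$. So $v_j=0$ for all $j\ge1$, and $f=v_0/D$. ∎

## References

[1] A. Al Helal, J. Lebl and A. K. Nandi, *Proper maps of annuli*, arXiv:2511.08834 (version dated November 9, 2026).

[2] A. Al Helal, J. Lebl and A. K. Nandi, *Proper maps of ball complements & differences and rational sphere maps*, Internat. J. Math. **36** (2025), Paper No. 2450079.

[3] A. Al Helal and J. Lebl, *Hermitian rank in ideal powers*, arXiv:2503.05976.

[4] J. P. D'Angelo and J. Lebl, *Pfister's theorem fails in the Hermitian case*, Proc. Amer. Math. Soc. **140** (2012), 1151–1157.

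[5] J. J. Faran, *Maps from the two-ball to the three-ball*, Invent. Math. **68** (1982), 441–475.

[6] F. Forstnerič, *Extending proper holomorphic mappings of positive codimension*, Invent. Math. **95** (1989), 31–61.

[7] J. P. D'Angelo, *Polynomial proper maps between balls*, Duke Math. J. **57** (1988), 211–219.
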